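\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dE}{\Delta E}

\begin{document}
\title{How many states does the density-matrix renormalization group
need in two dimensions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of states $m$ needed to reach a total energy error
$\dE$ for free spinless fermions on a half-filled $L\times L$ lattice.
For the usual snake ordering we prove that
$\ln m\simeq\frac1{12}L\ln(L^2/\dE)$ when $1\le\dE\ll L^2$.
If the ordering is optimized, or the chain is replaced by the best binary
tree, $\ln m$ is of order $L\ln(1+L/\dE)$, and the coefficient is exactly
$\frac16$ when $1\le\dE\ll L$.
At fixed total error the growth with $L$ is therefore faster than
exponential. At fixed error per site $\epsilon$, a hierarchical ordering
needs only $e^{O(1/\epsilon)}$ states for all $L$, and this order is optimal.
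We also obtain the exact dependence of the snake law on the hopping between
rows.
\end{abstract}
\maketitle

The density-matrix renormalization group (DMRG)$^{1}$ is a variational method
whose cost is set by the number $m$ of states kept for a block. For spin
chains a modest $m$ gives very accurate energies. Liang and Pang$^{2}$ tested
the method in two dimensions by threading a chain through an $L\times L$
lattice of free fermions. Their data for $L\le7$ followed
$\dE\propto e^{-m/m^*}$ with $m^*\propto3.9^L$, and they suggested that
$\ln m^*$ is proportional to the total strength of the bonds joining two
blocks.

The growth was later explained by entanglement. DMRG produces matrix product
states,$^{3}$ so the entropy of a block cannot exceed $\ln m$, whereas a block
of a two-dimensional Fermi sea has entropy of order $L\ln L$.$^{4}$
R\'enyi entropies bound the $m$ needed to approximate a given wave function
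from above and below,$^{5,6}$ and Barthel$^{7}$ has used such bounds to compare
chains with trees, assuming an area law or its logarithmic enhancement.
These lower bounds do not apply to the quantity that DMRG minimizes. A metal
has no gap, so a state of nearly the right energy can be orthogonal to the
ground state and much less entangled. For an error $\epsilon$ per site,
Huang$^{8}$ obtained the upper bound
$\ln m=\epsilon^{-1}\,{\rm polylog}(1/\epsilon)$ from a logarithmically
enhanced area law, by joining independent matrix product states into a
two-dimensional network. To our knowledge, the estimates in the opposite
direction have been heuristic or numerical. They come from finite-entanglement
scaling,$^{9}$ from studies of trees,$^{10}$ and from comparisons of
orderings.$^{11}$ Networks with loops avoid the growth,$^{12}$ but lie outside
the DMRG method.

In this paper we prove matching upper and lower bounds on $m$ in terms of the
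energy error alone. The lower bounds hold for all trial states, Gaussian or
not, and for all orderings and binary trees, however irregular their blocks.

We consider the Hamiltonian
\begin{equation}
H=-\sum_{\langle xy\rangle}t_{xy}\,(c_x^\dagger c_y+c_y^\dagger c_x)
\end{equation}
on $\Lambda=\{1,\dots,L\}^2$ with free boundaries. The hopping is $1$ within a
row (fixed $x_2$) and $t'>0$ between rows.$^{13}$ Trial states are unit
vectors with $\lfloor L^2/2\rfloor$ particles. The error of a state is
$\langle H\rangle-E_0$, where the ground-state energy $E_0$ is also the
minimum over all particle numbers. Keeping $m$ states means that the reduced
density matrix of every initial segment of the chain has rank at most $m$.

Let $m_{\rm snake}$ be the least $m\ge2$ that permits an error at most $\dE$
when the chain runs through the rows one after another. Let $m_{\rm ord}$ be
the least such $m$ over all orderings of the sites. Let $m_{\rm tree}$ be the
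least over all trees that have the sites as leaves and vertices of degree at
most three, with the rank condition imposed on every branch. Then
$m_{\rm tree}\le m_{\rm ord}\le m_{\rm snake}$.

Our results are the following, always for $\dE\ge1$. First, for every fixed
$t'>0$, as $\epsilon=\dE/L^2\to0$,
\begin{equation}
\ln m_{\rm snake}=\Big(\frac{w}{12}+o(1)\Big)L\ln\frac1\epsilon ,\qquad
w=\frac2\pi\arcsin\min(t',1).
\label{SNAKE}
\end{equation}
Second, for $t'=1$, as $L/\dE\to\infty$,
\begin{equation}
\ln m_{\rm tree},\ \ln m_{\rm ord}=\Big(\frac16+o(1)\Big)L\ln\frac L{\dE}.
\label{SHARP}
\end{equation}
Both limits are uniform in the remaining parameter. Third, for $t'=1$ there
are constants $c,C,\epsilon_0>0$ such that, whenever $\dE\le\epsilon_0L^2$,
\begin{equation}
cL\ln\Big(1+\frac L{\dE}\Big)\le\ln m_{\rm tree}\le\ln m_{\rm ord}
\le CL\ln\Big(1+\frac L{\dE}\Big).
\label{ALL}
\end{equation}

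For $t'=1$ and fixed total error, all three numbers grow as $L^{L/6+o(L)}$, so
no law of the form $\alpha^L$ survives at large $L$. At fixed error per site
the snake does need exponentially many states, with a base
$\epsilon^{-w/12+o(1)}$. This exponent agrees with the heuristic formula of
Ref.~9 in the limit of large central charge $wL$. The factor $w$ is the
fraction of transverse modes that cross the Fermi level. It is linear in small
$t'$, as suggested in Ref.~2, but equals $\frac13$ at $t'=\frac12$ and
saturates at $t'=1$. Finally, the snake is not optimal. For $\dE=L^a$ with
$0<a<1$, the coefficient of $L\ln L$ drops from $(2-a)/12$ to $(2-2a)/12$ when
the sites are reordered. For $\dE\ge L$ the optimal $\ln m$ is of order
$1/\epsilon$.

We prove the lower bounds first. They rest on three facts:
(i) a state of low energy is close to the Fermi sea in most windows of a
suitable size; (ii) the mutual informations of these windows add up to at most
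$2\ln m$, apart from a small correction; (iii) by strong subadditivity, a
rough interface is no cheaper than a smoothed one.

Below, $c$ and $C$ are positive constants. They may depend on $t'$ and on two
parameters $\kappa$ and $K$, but never on the parameter $M$. We write
$s(u)=-u\ln u-(1-u)\ln(1-u)$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace
and Hilbert-Schmidt norms. All states commute with fermion parity, so strong
subadditivity and monotonicity of relative entropy hold for sets of
modes.$^{14}$ The covariance of a state is
$\gamma(x,y)=\langle c_y^\dagger c_x\rangle$.

On an $n\times n$ square the one-particle Hamiltonian $h$ has sine
eigenfunctions and energies $E_k=-2\cos k_1-2t'\cos k_2$. The density of
states has at most logarithmic singularities, and $e^{-\beta|E_k|}$ is
unimodal in each $k_i\in(0,\pi)$. Comparing the sum with an integral gives
\begin{equation}
\sum_ke^{-\beta|E_k|}\le C\,(n^2\beta^{-1}\ln\beta+n),\qquad\beta\ge2 .
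\label{COUNT}
\end{equation}
Let $P$ project on the negative energies, and let $p_k=|\gamma_{kk}-P_{kk}|$
be the probability that mode $k$ is excited. Since $\gamma^2\le\gamma$,
\begin{equation}
\langle H\rangle-E_0=\sum_k|E_k|\,p_k,\qquad[(\gamma-P)^2]_{kk}\le p_k .
\label{EXC}
\end{equation}
As the walls recede, $h$ converges strongly to an operator with continuous
spectrum. Hence $P(x,y)$ converges to the kernel $P_\infty(x-y)$ of the
infinite lattice. For $t'=1$, integration over the square Fermi sea gives
\begin{equation}
|P_\infty(z)|=\frac{2}{\pi^2|z_1^2-z_2^2|}\quad(z_1+z_2\ {\rm odd}),
\label{KERNEL}
\end{equation}
and $P_\infty(z)=0$ for all other $z\ne0$.

To establish (i), take two independent sets of fermions $c$ and $d$ and rotate
them site by site:
\begin{equation}
c'_x=\cos\theta_x\,c_x-\sin\theta_x\,d_x,\qquad
d'_x=\sin\theta_x\,c_x+\cos\theta_x\,d_x .
\label{ROT}
\end{equation}
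Expectations that mix $c$ with $d$ vanish. The combined hopping energy of the
two sets on a bond is therefore multiplied by $\cos(\theta_x-\theta_y)$. The
total energy changes by at most $C{\cal D}(\theta)$, where
${\cal D}(\theta)=\sum_{\langle xy\rangle}(\theta_x-\theta_y)^2$. This is a
many-body form of the standard localization formula.$^{15}$

Fix an integer $K\ge4$ and let $n$ be a large multiple of $K$. A {\it box} is
an $n\times n$ square in $\Lambda$, and its {\it window} is the concentric
square of side $R=n(1-2/K)$. Consider $N$ disjoint boxes, labeled by $z$, and
a state of error at most $\dE$. Attach to each box a copy $d$ of that box in
its own ground state. Let $\theta=\pi/2$ on the windows, and let it fall
linearly to zero on the outermost sites of the boxes. Then
${\cal D}(\theta)\le CN$. The fermions $c'$ have energy at least $E_0$, so the
errors $\delta_z\ge0$ of the fermions $d'$ in the boxes obey
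\begin{equation}
\sum_z\delta_z\le\dE+CN .
\label{BUDGET}
\end{equation}
On the windows, the $d'$ are the original fermions $c$.

For $v\ge0$ we have $s(p)\le vp+e^{-v}$ and $p\le vp+e^{1-v}$. Put
$v=\beta|E_k|$ with $\beta=n\sqrt{\ln n}$. Equations (\ref{COUNT}) and
(\ref{EXC}) then give $\sum_k[s(p_k)+p_k]\le C\beta(\delta_z+1)$ in box $z$.
Now choose any subfamily of the boxes, let $V$ be the union of its windows
$W_z$, and put ${\cal E}=\beta\sum_z(\delta_z+1)$, summed over the subfamily.
For a set of modes with entropy $S$, the quantity
${\cal N}=\tr s(\gamma)-S$ is the relative entropy to the Gaussian state of
the same covariance.$^{16}$ We claim that
\begin{equation}
{\cal N}(V)\le C{\cal E},\qquad
\Big\|\gamma|_V-\bigoplus_zP_\infty|_{W_z}\Big\|_2^2\le C{\cal E}.
\label{CLOSE}
\end{equation}
The first bound holds because ${\cal N}$ decreases under restriction, and on
the whole boxes it is at most $\sum s(p_k)$. The second follows from
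Eq.~(\ref{EXC}) with the box projector $P$ in place of $P_\infty$. To make the
replacement, apply the same estimate to one central box in the ground state of
an arbitrarily large lattice. This gives
$\|(P_\infty-P)|_W\|_2^2\le C\beta$.

We next establish (ii). Let $A$ be a block of rank at most $m$. For a
covariance $\gamma$ on $V$, let $X$ be its block between $A\cap V$ and
$V\setminus A$, and let $\bar\gamma$ be $\gamma$ with $X$ and $X^\dagger$
deleted. The Gaussian mutual information is
$I_G(\gamma)=\tr s(\bar\gamma)-\tr s(\gamma)$. The true mutual information is
\[
I_G-{\cal N}(A\cap V)-{\cal N}(V\setminus A)+{\cal N}(V)\ \ge\ I_G-{\cal N}(V),
\]
and it cannot exceed $2S(A)\le2\ln m$.

The function $I_G$ is convex, being the sum of the relative entropies of
$\gamma$ to $\bar\gamma$ and of $1-\gamma$ to $1-\bar\gamma$. Fix
$0<\kappa\le\frac12$ and define
$\tilde I(\gamma)=I_G\big((1-\kappa)\gamma+\kappa/2\big)$. Convexity gives
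$\tilde I\le I_G$. On $[\kappa/2,1-\kappa/2]$ we have $4\le-s''\le4/\kappa$,
so Klein's inequality gives$^{17}$
\begin{equation}
\|X\|_2^2\le\tilde I(\gamma)\le(4/\kappa)\|X\|_2^2 .
\label{KLEIN}
\end{equation}
The same bound on $s''$ shows that the gradient of $\tilde I$ has
Hilbert-Schmidt norm at most
$(6/\kappa)\|X\|_2\le(6/\kappa)\tilde I^{1/2}$. A convex function lies above
its tangent plane, and hence
\begin{equation}
\tilde I(\gamma)\ge(1-\kappa)\tilde I(\gamma_0)
-9\kappa^{-3}\|\gamma-\gamma_0\|_2^2 .
\label{TANGENT}
\end{equation}
Let $G_z(A)$ be the value of $\tilde I$ for $P_\infty|_{W_z}$, divided
according to $A$. Equations (\ref{CLOSE}) and (\ref{TANGENT}) yield our basic
inequality,
\begin{equation}
(1-\kappa)\sum_zG_z(A)\le2\ln m+Cn\sqrt{\ln n}\,\sum_z(\delta_z+1),
\label{WINDOW}
\end{equation}
valid for every subfamily of the boxes.

We now evaluate $G$ for a window cut between two rows, at a height
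$\tau R+O(1)$ with $0<\tau<1$ fixed. We use the following theorem.$^{18}$ Let
$T_n$ be the $n\times n$ matrix $\sin k(x-y)/[\pi(x-y)]$ with $0<k<\pi$ fixed.
If $F$ is analytic near $[0,1]$ and $F(0)=F(1)=0$, then
\begin{equation}
\tr F(T_n)=\Big(\frac1{\pi^2}\int_0^1\frac{F(u)\,du}{u(1-u)}+o(1)\Big)\ln n .
\label{SZEGO}
\end{equation}
Take $F(u)=s\big((1-\kappa)u+\kappa/2\big)-s(\kappa/2)$, and let $c_\kappa$ be
$1-\kappa$ times the coefficient in Eq.~(\ref{SZEGO}). Then
$c_\kappa\to\frac13$ as $\kappa\to0$.

Expand along the rows in plane waves, with momenta $q$ spaced by $2\pi/R$.
Deleting the matrix elements between different $q$ is an average over
unitaries that respect the cut, so it cannot raise $\tilde I$. Averaging also
over the offset of the momenta gives
$G\ge(R/2\pi)\int_{-\pi}^\pi\tilde I(T^{(q)})\,dq$. Here $T^{(q)}$ is an
$R\times R$ Toeplitz matrix whose symbol is the Fermi sea averaged around $q$
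with the Fej\'er kernel. If $|\cos q|<t'$, put $k_q=\arccos(-\cos q/t')$. The
symbol then differs from the indicator of $|k|<k_q$ by at most
$C_q\min\{1,(R\,||k|-k_q|)^{-1}\}$. Thus $\|T^{(q)}-T_R\|_2$ is bounded, where
$T_R$ is taken at $k=k_q$. Apply Eq.~(\ref{SZEGO}) to the two parts and to the
whole, and then use Eq.~(\ref{TANGENT}). These $q$ have measure $2\pi w$, so
Fatou's lemma gives
\begin{equation}
G\ge\big(wc_\kappa-o(1)\big)R\ln R .
\label{STRAIGHT}
\end{equation}

The lower bound in Eq.~(\ref{SNAKE}) follows at once. Let $n$ be the largest
multiple of $K$ below $\epsilon^{-1/2}/\ln(1/\epsilon)$, and place
$\lfloor L/n\rfloor^2$ boxes in a square array. Since $\dE\le L^2/n^2$,
Eq.~(\ref{BUDGET}) shows that some row of boxes has $\sum\delta_z\le CL/n$.
Let $A$ be the initial segment ending at the middle of that row of boxes.
Equations (\ref{WINDOW}) and (\ref{STRAIGHT}) give
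\[
2\ln m\ge\big[(1-\kappa)(1-2/K)wc_\kappa-o(1)\big]L\ln n .
\]
It remains to let $\kappa\to0$ and $K\to\infty$.

We turn to arbitrary blocks, and set $t'=1$ for the remaining lower bounds.
Two estimates hold for every set $A$ in a window $W$. Let $N_A(z)$ count the
pairs $x,x+z$ in $W$ with exactly one member in $A$. By Eq.~(\ref{KLEIN}), $G$
is comparable to $\sum_z|P_\infty(z)|^2N_A(z)$. Joining the members of a pair
by a shortest lattice path shows that $N_A(z)\le(|z_1|+|z_2|)|\partial A|$,
where $|\partial A|$ counts the bonds of $W$ cut by $A$. With
Eq.~(\ref{KERNEL}) this gives
\begin{equation}
G(A)\le C|\partial A|\ln R .
\label{PERIM}
\end{equation}

For the second estimate, let $W$ have side at least $50\rho$. Suppose that $A$
and its complement each have at least $\delta\rho^2$ sites within distance
$2\rho$ of the center, in the maximum norm. Then
\begin{equation}
G(A)\ge c\,\delta\rho\ln\rho .
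\label{MIX}
\end{equation}
Indeed, some displacement $z$ with $|z|_\infty\le4\rho$ joins
$c\delta\rho^2$ of these central sites to sites of the opposite kind. Put
$z_j^\pm=(j+1,\pm j)$, so that $|P_\infty(z_j^\pm)|\ge c/j$, and fix a power of
two $\ell\le\rho$. We can write $z$ as a sum of $O(\rho/\ell)$ diagonal steps
$\pm(i,\pm i)$ with $i\le\ell$, preceded by one step $z_j^+$ if $z_1+z_2$ is
odd. Replace each $(i,\pm i)$ by $z_{j+i}^\pm-z_j^\pm$, and choose every $j$
independently and uniformly in $[\ell,2\ell)$. The resulting paths stay in
$W$. Along each one, some step joins sites of opposite kinds. Averaging gives
\[
c\,\delta\rho^2\le\frac{\rho}{\ell^2}\sum_{\ell\le j<3\ell}
\big[N_A(z_j^+)+N_A(z_j^-)\big].
\]
Division by $\rho$ and summation over $\ell$ prove Eq.~(\ref{MIX}).

Fact (iii) enters as follows. Strong subadditivity makes $G$ a submodular
function of $A\subset W$. It is unchanged by complementation and vanishes on
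the empty set. By Lov\'asz's theorem,$^{19}$ its extension to real functions
on $W$,
\[
\hat G(f)=\int_{-\infty}^\infty G(\{f>t\})\,dt ,
\]
is convex. It is thus a seminorm that vanishes on constants and equals $G(A)$
at the indicator $1_A$. Equation (\ref{PERIM}) gives
$\hat G(f)\le C\ln R\sum_{\langle xy\rangle}|f_x-f_y|$. Moreover, $\hat G$ has
the symmetries of the square. Averaging a linear function with its mirror
image, and using Eq.~(\ref{STRAIGHT}) with Fatou's lemma in $\tau$, we obtain
\begin{equation}
\hat G(v\cdot x)\ge|v|_\infty\hat G(x_2)
\ge|v|_\infty\big(c_\kappa-o(1)\big)R^2\ln R .
\label{LINEAR}
\end{equation}

We now prove the lower bound in Eq.~(\ref{SHARP}). Put $\xi=L/\dE\le L$.
Suppose that, for a fixed $0<\eta<\frac16$ and arbitrarily large $\xi$, some
tree achieves $\ln m\le(\frac16-\eta)L\ln\xi$. Let $n$ be the largest multiple
of $K$ below $\xi/\ln\xi$, and let $\rho=Mn$ with $M$ a large fixed integer.
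Both $\rho$ and $\rho\,\dE$ are $o(L)$. For a branch $A$, regarded as a union
of unit squares, let $u$ be the convolution of $1_A$ with a fixed smooth
probability density rescaled to radius $\rho$. The second derivatives of $u$
are $O(\rho^{-2})$. Let $Q$ be the square left after removing a margin
$200\rho$ from the lattice, and define
\[
{\cal A}=\{y\in Q:\ \delta\le u(y)\le1-\delta\}
\]
for a small fixed $\delta>0$.

The set ${\cal A}$ is thin. Take a maximal family of disjoint boxes of side
$100\rho$ centered within unit distance of points of ${\cal A}$, and let $N$
be their number. Each satisfies the hypothesis of Eq.~(\ref{MIX}), with
$c\delta$ in place of $\delta$. Equations (\ref{BUDGET}) and (\ref{WINDOW}),
applied to these larger boxes, give
\[
c\,\delta N\rho\ln\rho\le L\ln\xi+C\rho\sqrt{\ln\rho}\,(\dE+N).
\]
For large $\xi$ this implies $N\le C_\delta L/\rho$, with $C_\delta$
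independent of $M$. By maximality, the $2\rho$-neighborhood of ${\cal A}$
contains at most $C_\delta L\rho$ sites, after enlarging $C_\delta$.

Return to boxes of side $n$, and label each by its position $z$. On lattice
sites, $u(y+x)=\sum_v\chi_v1_A(y+v+x)$ with probability weights $\chi_v$ of
range $\rho+1$. Convexity, Taylor's formula and Eq.~(\ref{LINEAR}) give
\[
\sum_v\chi_vG_{y+v}(A)\ge\hat G\big(u(y+\cdot)\big)
\ge\Big[\big(c_\kappa-o(1)\big)|\nabla u(y)|_\infty-\frac{CR}{\rho^2}\Big]
R^2\ln R .
\]
Sum this over the sites $y$ whose unit squares meet ${\cal A}$. The left side
is at most $\sum_zG_z(A)$, taken over $C_\delta L\rho$ positions. Split these
positions into $n^2$ classes modulo $n$. Each class consists of disjoint
boxes, so Eqs.~(\ref{BUDGET}) and (\ref{WINDOW}) give
\[
(1-\kappa)\sum_zG_z(A)\le2n^2\ln m
+Cn\sqrt{\ln n}\,(n^2\dE+C_\delta L\rho).
\]
The last term is $o(LR^2\ln R)$. Replacing the sum over $y$ by an integral
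costs $O(C_\delta L/\rho)$. Therefore
\begin{equation}
\int_{\cal A}|\nabla u|_\infty\le
\frac{2(\frac16-\eta)L}{(1-\kappa)(1-2/K)^2c_\kappa}
+\frac{C'_\delta L}{M}+o(L).
\label{TV}
\end{equation}

Choose $\kappa$ and $K$ so that the first term is at most $(1-5\eta)L$. Then
fix $\delta<\min(\eta/2,1/40)$, and finally take $M$ so large that the whole
right side is at most $(1-4\eta)L$. Rescale $Q$ to the unit square, and
measure the length of a curve by $\int\max(|dx_1|,|dx_2|)$. By the coarea
formula and Sard's theorem, some level $t\in(\delta,1-\delta)$ has the
following property. The set $\{u=t\}$ consists of finitely many smooth curves,
transverse to the sides of $Q$, of total length less than $1-2\eta$. This
holds for every branch of the tree.

We show that some branch must violate this conclusion.$^{20}$ Let $\nu$ be the
average of the uniform probability measures on the two diagonal bands
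$|x_1-x_2|<\eta$ and $|x_1+x_2-1|<\eta$ in $Q$. Each band has area
$2\eta-\eta^2$. If $x_1+x_2$ varies by at most $\lambda_+$ over a region, the
first band contributes at most $0.3\lambda_+$ to its measure. The second
contributes at most $0.3\lambda_-$, where $\lambda_-$ is the range of
$x_1-x_2$.

A curve of length $\lambda<1-2\eta$ cannot join opposite sides, which leaves
three cases. A closed curve has $\lambda_++\lambda_-\le\lambda$, because
$|dx_1+dx_2|+|dx_1-dx_2|=2\max(|dx_1|,|dx_2|)$. An arc from the left side to
the bottom cuts off a region inside $x_1+x_2\le\lambda$, and this region
misses the second band. For an arc with both ends on the bottom, any two
points $x,y$ of the enclosed region satisfy $x_2+y_2+|x_1-y_1|\le\lambda$.
This region meets at most one band and has $\lambda_\pm\le\lambda$. The other
arcs are related to these by symmetry. In all cases the enclosed region has
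measure at most $0.3\lambda$. Modulo two, the indicator of $\{u>t\}$ is a
constant plus the sum of the indicators of the enclosed regions. Hence
$\nu(u>t)$ is at most $0.3$ or at least $0.7$.

On the other hand, $\int u\,d\nu$ is a sum over the sites of $A$ of
nonnegative weights. These weights are $o(1)$ and add up to one on $\Lambda$.
Orient each edge of the tree toward its heavier side. Some vertex has no
outgoing edge, and it is not a leaf. One of its at most three branches has
weight between $\frac13$ and $\frac12$. For that branch, $\nu(u>t)$ differs
from the weight by at most $\delta+\nu({\cal A})=\delta+o(1)$. This is a
contradiction, and the lower bound in Eq.~(\ref{SHARP}) is proved.

The lower bound in Eq.~(\ref{ALL}) follows when $L/\dE$ exceeds a large
constant. For the remaining range it suffices to show that
$\ln m\ge cL^2/(\dE+L)$. Here we use single bonds instead of windows, through
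the inequality
\begin{equation}
S(A)\ge\sum_{x\in A,\,y\notin A}|\gamma(x,y)|^2 .
\label{BOND}
\end{equation}
This is familiar for pure Gaussian states,$^{4,17}$ but we need it for all
trial states. Let $B$ be the complement of $A$, and let $\sigma_j$ be the
singular values of the block of $\gamma$ between $A$ and $B$. Each pair of
singular vectors supplies two operators $Z_\mu=i\alpha_\mu\beta_\mu$ with
expectation $2\sigma_j$. The $\alpha_\mu$ and $\beta_\mu$ are distinct
Majorana operators in $A$ and $B$. Put $\lambda_\mu=\sigma_j$ and
$Y=\sum_\mu\lambda_\mu Z_\mu$. The Gibbs variational principle and the
Golden-Thompson inequality give
$2S(A)\ge\langle Y\rangle-\ln\tr(\rho_A\rho_Be^Y)$.

To bound the last term we use the monogamy of anticommuting
observables.$^{21}$ Couple $k$ independent copies of $\rho_A$ to one $\rho_B$,
with $k$ even, and let $Y_i$ be $Y$ for the $i$th copy. Only even terms
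survive the average over a copy. With $T=\tr_A(\rho_Ae^Y)$ we therefore have
\[
(\tr\rho_BT)^k\le\tr\rho_BT^k=\langle e^{Y_1}\cdots e^{Y_k}\rangle
\le\prod_\mu\|U_\mu\|,\qquad
U_\mu=\prod_{i=1}^ke^{\lambda_\mu Z_\mu^{(i)}} .
\]
For fixed $\mu$ the $Z_\mu^{(i)}$ anticommute. Writing
$a=\cosh2\lambda_\mu$ and multiplying from the middle outward, we find
$U_\mu U_\mu^\dagger=a^k+\sinh2\lambda_\mu\sum_ia^{k-i}Z_\mu^{(i)}$. The
second term squares to $a^{2k}-1$, so $\|U_\mu\|^2\le2a^k$. Letting
$k\to\infty$ gives
$\ln\tr(\rho_A\rho_Be^Y)\le\frac12\sum_\mu\ln\cosh2\lambda_\mu
\le2\sum_j\sigma_j^2$. Since $\langle Y\rangle=4\sum_j\sigma_j^2$,
Eq.~(\ref{BOND}) follows.

All but $C(\dE+L)$ bonds have $|\gamma(x,y)|\ge0.1$. To see this, let $\Pi$
project on the modes with $|E_k|$ below a small constant. The eigenfunctions
are bounded by $2/(L+1)$. By Eq.~(\ref{COUNT}), the constant can be chosen so
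that $\Pi(x,x)\le0.02$ for large $L$. The entries of $\Pi(\gamma-P)\Pi$ are
then at most $0.02$. The rest of $\gamma-P$ has squared Hilbert-Schmidt norm
at most $C\dE$, by Eq.~(\ref{EXC}). Finally, $|P(x,y)|\ge0.19$ on all bonds
beyond a fixed distance from the walls, by Eq.~(\ref{KERNEL}).

Now root the tree and fix an integer $v\le L^2/4$. Repeatedly find a lowest
vertex with at least $v$ unassigned sites below it, and make these sites a
cluster. This produces $N\ge L^2/(4v)$ disjoint clusters of sizes between $v$
and $2v$. Each is a branch with some earlier branches removed, and each
earlier branch is removed at most once. Purity and subadditivity bound the sum
of their entropies by $2N\ln m$. By the isoperimetric inequality of the grid,
each cluster has at least $c\sqrt v$ boundary bonds. Equation (\ref{BOND})
gives
\[
2N\ln m\ge cN\sqrt v-C(\dE+L).
\]
Take $\sqrt v$ to be a small constant times $L^2/(\dE+L)$, which is possible
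if $\epsilon_0$ is small. Then $\ln m\ge c\sqrt v$, and all the lower bounds
are proved.

For the upper bounds we glue together ground states of overlapping rectangles
$\Omega_i\subset\Lambda$, again allowing any $t'>0$. Let $\phi_i\ge0$ be
supported in $\Omega_i$, with $\sum_i\phi_i^2=1$ and at most four rectangles
over any site. Put independent fermions $d_i$ in a ground state of each
$\Omega_i$, filling every zero mode with probability $\frac12$. Let $P_i$ be
the averaged covariance. The physical fermions are
$c_x=\sum_i\phi_i(x)d_{i,x}$, and the orthogonal combinations at each site are
auxiliary. The physical covariance is $\sum_i\phi_iP_i\phi_i$, and we claim
that its error is at most
\begin{equation}
C\sum_i{\cal D}(\phi_i).
\label{GLUE}
\end{equation}
Apply Eq.~(\ref{ROT}) to the ground states of $\Lambda$ and $\Omega_i$, with
$\sin\theta=\phi_i/2$. The energy of $d'$ cannot fall below the ground-state
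energy of $\Omega_i$. This says that
$\tr\phi_ih\phi_i(P_i-P)\le C{\cal D}(\phi_i)$. Summing over $i$ and using
$\sum_i\phi_i(x)\phi_i(y)=1-\frac12\sum_i[\phi_i(x)-\phi_i(y)]^2$ proves the
claim.

Selecting half filling multiplies this error by at most a constant. The
averaged physical state is Gaussian and particle-hole symmetric. Its particle
number is a sum of independent Bernoulli variables, of total variance
$\sigma^2$ say, so half filling is a most probable value and has probability
at least $c/(1+\sigma)\ge c/L$. Conditioning on the occupation of one
eigenmode of $h$ gives another Gaussian state. The covariance changes by a
matrix of bounded rank, so the variance changes by $O(1)$, and half filling
has conditional probability at most $C/(1+\sigma)$. By Bayes's rule the
selection increases each $p_k$ by at most a constant factor.

For each filling of the zero modes, the full state is pure. Its R\'enyi
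entropy $S_r$ across a block is the sum of those of the rectangles. We use the
truncation bounds of Verstraete and Cirac.$^{5}$ For $r<1$, keeping $m$
Schmidt vectors discards a weight at most $\exp[(1-r)(S_r-\ln m)/r]$.
Truncating at several cuts gives a squared norm error at most twice the sum of
these weights. The truncation can be made to conserve particle number. Thus
\begin{equation}
\ln m=\max_{\rm cuts}S_r+C_r\ln L
\label{TRUNC}
\end{equation}
makes the norm error at most $cL^{-4}$. This adds less than $\frac12$ to the
energy, even after the selection. Now measure the auxiliary occupations, which
increases no Schmidt rank and reveals the physical particle number. Among the
half-filled outcomes, at least one has no more than the average error.

We need the entropy of one rectangle, of width $b$ and height $a$, cut between
two rows. For a pure Gaussian state, $S_r=\sum_jf_r(\sigma_j)$. Here the
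$\sigma_j$ are the singular values of the off-diagonal block $X$, and
$f_r(\sigma)=\ln[p^r+(1-p)^r]/(1-r)$ with $p(1-p)=\sigma^2$. For
$r\ge\frac12$ we have $f_r(\sigma)\le\ln(1+2\sigma)$. Hence
$S_r\le2\|X\|_1=\|[P,1_A]\|_1$ for any block $A$. We shall show that
\begin{equation}
\|[P,1_A]\|_1\le Cb\ln(a+1),\qquad S_r\le(w/6+\eta)\,b\ln a .
\label{RECT}
\end{equation}
The first bound always holds, and likewise for cuts between columns with $a$
and $b$ exchanged. The second holds for any $\eta>0$, provided $r$ is close
enough to $1$ and $a,b$ are large.

Each transverse mode is a chain of length $a$ with its lowest $N$ levels
filled. With $\bar a=2(a+1)$ and $k=(2N+1)\pi/\bar a$, its projector is
\[
\Phi(x-y)-\Phi(x+y),\qquad\Phi(z)=\frac{\sin kz}{\bar a\sin(\pi z/\bar a)} .
\]
For $0<z<\bar a$,
\[
\frac{\pi}{\bar a\sin(\pi z/\bar a)}
=\int_{-\infty}^\infty\frac{e^{\tau z}\,d\tau}{1+e^{\tau\bar a}} .
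\]
Therefore $1/[\bar a\sin(\pi(x+y)/\bar a)]$ is a positive matrix when $x,y$
range over the integers, or the half-integers, in $(0,a]$. Its trace is
$O(\ln(a+1))$. Each term of $X$ is a submatrix of one of these two matrices,
multiplied entrywise by a sine; for $\Phi(x-y)$ we measure distances from the
cut. The sine is a combination of two products of diagonal phases. This proves
the first bound.

For the second, let the shorter side of the cut have $t\le a/2$ sites. On the
block $X$ we have $\Phi(x+y)=O(1/y)$ for $x\le t<y$, and $\Phi(z)$ differs
from $\sin(kz)/(\pi z)$ by $O(1/a)$ for $|z|\le a$. Columns farther than $t$
from the cut have bounded Hilbert-Schmidt norm. Up to an error bounded in that
norm, $X$ is thus the $t\times t$ matrix $Y+\bar Y$, where
\[
Y(x,y)=\frac{e^{ik(x+y-1)}}{2\pi i\,(x+y-1)}
\]
and the bar denotes complex conjugation. If $\sin k$ is bounded below,
summation by parts shows that $Y\bar Y^\dagger$ and $Y^\dagger\bar Y$ have
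entries $O(1/xy)$. Also $\|Y\|\le\frac12$ and $\|Y\|_2^2=O(\ln a)$. It follows
that $\tr(XX^\dagger)^j=2\tr(YY^\dagger)^j+O(\sqrt{\ln a})$ for each $j\ge1$.

Apart from phases, $2\pi Y$ is the Hilbert matrix.$^{22}$ Up to another
bounded Hilbert-Schmidt error, this is the kernel $1/(x+y)$ on $[1,t+1]$. In
logarithmic variables it becomes convolution with $1/[2\cosh(v/2)]$ on an
interval of length $\ln(t+1)$. That function decays exponentially and has
Fourier transform $\pi/\cosh\pi\omega$. Hence
\[
\tr(XX^\dagger)^j=\frac{\ln t}{\pi}\int_{-\infty}^\infty
\frac{d\omega}{(2\cosh\pi\omega)^{2j}}+O(\sqrt{\ln a}).
\]
For $r>\frac12$, the function $f_r(\sigma)/\sigma$ is continuous and vanishes
at zero, so it can be approximated uniformly by odd polynomials. The bound on
$\|X\|_1$ controls the remainder. The chain therefore has
\[
S_r\le\Big[\frac1\pi\int f_r\Big(\frac1{2\cosh\pi\omega}\Big)d\omega
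+o(1)\Big]\ln a ,
\]
and the coefficient tends to $\frac16$ as $r\to1$. Only a fraction $w+o(1)$ of
the chains are partly filled. Those among them with small $\sin k$ form an
arbitrarily small fraction and are covered by the first bound. This proves
Eq.~(\ref{RECT}).

Our functions $\phi_i$ are products of one-dimensional ones. On a line, choose
{\it seams} at half-integer positions, and call the intervals between them
{\it cells}. A seam at $x_0$ with integer half-width $g$ carries a {\it patch}
$|x-x_0|<g$, with the function $\cos[\pi(x-x_0)/2g]$. The patches are to be
disjoint. Each cell carries the nonnegative function that completes the sum of
squares to one. A seam contributes $O(1/g)$ to $\sum{\cal D}$. We multiply
each horizontal function by the functions of a vertical partition, which may
differ from column to column. By Eq.~(\ref{GLUE}), each line of seam across
the lattice then costs an energy $O(L/g)$.

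Consider first the snake. If $\epsilon^{-1/2}\ge L^{1-\eta}$, the single
rectangle $\Lambda$ suffices. Otherwise let $g$ be a large constant times
$\epsilon^{-1/2}$, and space the seams by $Mg$ in both directions, omitting
those within $Mg$ of a wall. The error is $O(L^2/g^2)\le\dE/2$. In the $i$th
column of cells, shift the horizontal seams upward by $ig$. There are more
than $M$ columns when $\epsilon$ is small. A horizontal line therefore meets
horizontal patches in only a fraction $O(1/M)$ of them. The vertical patches
occupy a fraction $O(1/M)$ of the width. The rectangles cut by the line thus
have total width $L[1+O(1/M)]$ and heights at most $3Mg$.

We truncate only between rows, since the rank at a cut inside a row is larger
by at most $2^{4L}$. Equations (\ref{TRUNC}) and (\ref{RECT}) give
\[
\ln m\le\big[w/6+\eta+O(1/M)+o(1)\big]L\ln g .
\]
Letting $\eta\to0$ and $M\to\infty$ completes the proof of Eq.~(\ref{SNAKE}).

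A better ordering confines the long interfaces to a few lines. Let $t'=1$ and
$\dE\le L$, and let $g$ be a large constant times $ML/\dE$. If
$g>L/(10M^2)$, then $\dE$ is bounded in terms of $M$, and the snake with the
single rectangle $\Lambda$ already gives the required bounds. Otherwise let
$J\ge0$ be the largest integer with $8^Jg\le L/(10M^2)$. In both directions,
put seams of level $0$ at the multiples of $L/M$. Put seams of level
$j=1,\dots,J$ at the odd multiples of $L/(2^jM)$. All positions are rounded to
half-integers, and level $j$ has half-width $4^jg$. The patches are disjoint
and have total width $O(L/M)$. The error is at most
\[
CL\sum_j\frac{2^jM}{4^jg}\le\frac{\dE}2 .
\]

Order the $M^2$ squares of level $0$ row by row. Within each square, visit the
four quadrants in turn, recursively, down to cells of side about
$\ell=L/(2^JM)$.$^{23}$ Within a cell, proceed row by row. An initial segment
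is then a union of $O(J+1)$ rectangles. Outside the current cell, its
interface lies on three kinds of lines. There are two horizontal segments of
level $0$ with total length at most $L$. There are the sides of the current
square of level $0$. For each $j\ge1$ there are two segments of level $j$, of
length $O(L/2^jM)$.

Call a rectangle $\Omega_i$ exceptional if it meets the current cell or
contains a corner of the initial segment. Any other $\Omega_i$ is either uncut
or cut straight along its seam. Along the two long segments,
Eq.~(\ref{RECT}) gives a total of $[\frac16+\eta+O(1/M)]L\ln2g$ for large $g$.
The short segments contribute at most
\[
C\sum_{j\ge0}\frac{L}{2^jM}\,(j+\ln2g)\le\frac{C'L}M\ln2g .
\]
There are $O(J+1)$ exceptional rectangles. In each, the block is a disjoint
union of a bounded number of subrectangles. The Leibniz rule for the
commutator and the first bound in Eq.~(\ref{RECT}) give an entropy
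$O(\ell\ln\ell)$ for each. Since $\ell\le80M4^Jg$ and $g\ge M$, their total is
also $O\big((L/M)\ln2g\big)$. With Eq.~(\ref{TRUNC}), letting $\eta\to0$ and
$M\to\infty$ proves the upper bound in Eq.~(\ref{SHARP}). Taking $M=1$ and
$r=\frac12$, and using only the first bound in Eq.~(\ref{RECT}), proves the
upper bound in Eq.~(\ref{ALL}) for $\dE\le L$.

For $\dE>L$, let $N$ be the integer part of a small constant times $\dE/L$. If
$N\le1$, the case $\dE=L$ suffices. Otherwise place $N^2$ disjoint squares
whose side $L_0$ is the largest even integer not exceeding $L/N$. Give each
the state just constructed, with error $L_0$, and order the squares
consecutively. The $O(NL)$ leftover sites are given definite occupations that
complete half filling. Only $O(NL)$ bonds lie outside the squares, so the
error is $O(NL)\le\dE$. Since $\ln m\le CL_0\le C'L^2/\dE$,
Eq.~(\ref{ALL}) is proved.

In conclusion, the number of states that a chain or a binary tree needs for
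the two-dimensional Fermi sea is fixed by the energy error through
Eqs.~(\ref{SNAKE})--(\ref{ALL}). At bounded total error the snake is optimal
to leading order, and $\ln m\simeq\frac16L\ln L$. At an error that grows as a
power of $L$, a hierarchical ordering is strictly better than the snake, and
no binary tree improves on its order of growth. These statements concern the
best variational states. They do not show that DMRG sweeps find those states,
and they are asymptotic, so they do not conflict with fits made on small
lattices. The constant in Eq.~(\ref{ALL}) for $\dE\gtrsim L$ and the
corresponding laws for interacting fermions remain undetermined.

\begin{enumerate}
\item S. R. White, Phys. Rev. Lett. {\bf 69}, 2863 (1992).
\item S. Liang and H. Pang, Phys. Rev. B {\bf 49}, 9214 (1994).
\item S. \"Ostlund and S. Rommer, Phys. Rev. Lett. {\bf 75}, 3537 (1995).
\item M. M. Wolf, Phys. Rev. Lett. {\bf 96}, 010404 (2006); D. Gioev and
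I. Klich, {\it ibid.} {\bf 96}, 100503 (2006); H. Leschke, A. V. Sobolev, and
W. Spitzer, {\it ibid.} {\bf 112}, 160403 (2014).
\item F. Verstraete and J. I. Cirac, Phys. Rev. B {\bf 73}, 094423 (2006),
Lemmas 1 and 2.
\item N. Schuch, M. M. Wolf, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett.
{\bf 100}, 030504 (2008); T. Barthel, arXiv:2512.20215.
\item T. Barthel, arXiv:2601.08132.
\item Y. Huang, arXiv:1903.10048.
\item F. Pollmann, S. Mukerjee, A. M. Turner, and J. E. Moore, Phys. Rev.
Lett. {\bf 102}, 255701 (2009). The related question of the energy cost of
removing entanglement is studied by C. B\'eny, C. T. Chubb, T. Farrelly, and
T. J. Osborne, arXiv:1711.06658.
\item L. Tagliacozzo, G. Evenbly, and G. Vidal, Phys. Rev. B {\bf 80}, 235127
(2009); A. J. Ferris, {\it ibid.} {\bf 87}, 125139 (2013).
\item G. Cataldi {\it et al.}, Quantum {\bf 5}, 556 (2021); A. Scardicchio,
arXiv:2601.13762.
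\item J. I. Cirac and R. Trivedi, arXiv:2611.17936.
\item In Ref.~2 the $L-1$ bonds at the turns of the snake keep strength $1$.
The two models coincide at $t'=1$. Otherwise their energies differ by $O(L)$,
so Eq.~(\ref{SNAKE}) also holds for that model when $\dE/L\to\infty$.
\item H. Araki and H. Moriya, Rev. Math. Phys. {\bf 15}, 93 (2003).
\item H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger
Operators} (Springer, Berlin, 1987), Chap.~3. For localization in Fock space
see M. Lewin, J. Funct. Anal. {\bf 260}, 3535 (2011).
\item Comparison with the Gaussian state of equal covariance is a standard
device. See M. M. Wolf, G. Giedke, and J. I. Cirac, Phys. Rev. Lett.
{\bf 96}, 080502 (2006).
\item For quadratic bounds on Gaussian mutual information see H. Bernigau,
M. J. Kastoryano, and J. Eisert, arXiv:1301.5646.
\item E. L. Basor, J. Math. Anal. Appl. {\bf 120}, 25 (1986). The continuum
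version is due to H. J. Landau and H. Widom, {\it ibid.} {\bf 77}, 469 (1980).
\item L. Lov\'asz, in {\it Mathematical Programming: The State of the Art}
(Springer, Berlin, 1983), p.~235.
\item The argument is a continuum analogue of the tangle of a grid. See
N. Robertson and P. D. Seymour, J. Combin. Theory B {\bf 52}, 153 (1991).
\item B. Toner and F. Verstraete, arXiv:quant-ph/0611001; P. Kurzy\'nski
{\it et al.}, Phys. Rev. Lett. {\bf 106}, 180402 (2011).
\item Its spectral asymptotics go back to H. Widom, Trans. Am. Math. Soc.
{\bf 121}, 1 (1966).
\item This recursive order is Morton's Z-order. The related Hilbert curve was
studied numerically in Ref.~11.
\end{enumerate}

\end{document}
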